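\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\qed{$\Box$}
\newcommand{\I}{{\bf 1}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{Sharp comparisons for empty space hazard functions
of Poisson cluster germ-grain models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when one Neyman-Scott germ-grain model with convex grains has a
larger empty space hazard than another, for all common distributions of grains
and cluster points. If $\kappa$ is the parent intensity and $g$ the generating
function of the cluster size, the necessary and sufficient condition is the
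pointwise ordering of the functions $\kappa(1-g(z)+zg'(z))$. This is strictly
weaker than the sufficient condition of Last and Szekli. Their condition turns
out to be the exact one for direction-dependent hazards. We also examine their
conjecture that spreading out clusters of grains increases the hazard. For
direction-dependent Euclidean hazards in dimension at least two, it holds for
deterministic grains and for no other bounded grains. For the ordinary hazard
it also holds for balls with random radii.
\end{abstract}

\section{Introduction}

A standard way of summarizing a stationary random closed set $Z\subset\R^d$ is
to record its distance from a fixed location. The distribution function of this
distance is the empty space function. Its hazard rate, the empty space hazard,
tells how fast the remaining empty space is used up when $Z$ is dilated; see
Hansen, Baddeley and Gill \cite{HBG} and Hug, Last and Weil \cite{HLW}. At a
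fixed intensity of germs one expects clustering to lower the hazard, and this
paper makes that expectation exact for Neyman-Scott germ-grain models.
Orderings of random closed sets go back to Stoyan and Stoyan \cite{SS}, and
Hall \cite[Section 3.8]{Hall} compared volume fractions. Rataj and Saxl
\cite{RS} studied contact distances of cluster processes, while
B{\l}aszczyszyn and Yogeshwaran \cite{BY} compared point processes through void
probabilities and moment measures. An ordering of void probabilities gives an
ordering of empty space functions, but not of their hazard rates. Hazard rates
were compared by Last and Holtmann \cite{LH} for Gauss-Poisson germs, and by
Last and Szekli \cite{LS} for Poisson cluster and mixed Poisson germs. The last
paper is our starting point. We know of no later improvement of its criterion.

To describe the results, take two Neyman-Scott germ-grain models with the same
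distributions of grains and of cluster points. Let $\kappa,\tilde\kappa$ be the
parent intensities, and let $g,\tilde g$ be the generating functions of the
cluster sizes $\eta,\tilde\eta$. Last and Szekli write $\eta<_{l-g}\tilde\eta$
if $g'/E[\eta]\ge\tilde g'/E[\tilde\eta]$ on $[0,1]$. For equal germ
intensities they prove that this relation orders the hazards, even separately
for each set of contact directions \cite[Proposition 4.9]{LS}. Our main result,
Theorem \ref{main}, shows that the ordinary hazards are ordered for all convex
grains and all cluster point distributions if and only if
$$
\kappa\bigl(1-g(z)+zg'(z)\bigr)\ge
\tilde\kappa\bigl(1-\tilde g(z)+z\tilde g'(z)\bigr),\quad z\in[0,1].
$$
This holds in every dimension and for every structuring element, and the germ
intensities may differ. The theorem also shows that, for $d\ge2$, the condition
$\kappa g'\ge\tilde\kappa\tilde g'$ characterizes the direction-dependent
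ordering. The gap between the two conditions is substantial. If the parent
intensities and mean cluster sizes agree and no cluster is empty, then
$<_{l-g}$ never compares two different models, whereas the new condition
becomes $\eta-1<_{l-g}\tilde\eta-1$.

We then turn to two problems from \cite[Section 6]{LS}. One asks for a notion of
spread that covers both the scaling of clusters and the comparison of
Gauss-Poisson processes. The other is the conjecture that the scaling result for
point patterns extends to germ-grain models. We give such a notion. We show that
the conjecture is false in general, and we prove it for deterministic grains
and, for the ordinary hazard, for a class of grains that includes balls with
random radii. We also identify the growth constant of the hazard at infinity.
Cluster sizes are treated in Section 3 and the other questions in Section 4.

\section{Preliminaries}

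\subsection{Empty space hazard functions}

A {\em convex body} is a non-empty compact convex subset of $\R^d$. We write
$V_d$ for volume, $B(t)$ for the closed Euclidean ball of radius $t$ centred at
$0$, and $h_K$ for the support function of $K$. A {\em gauge body} is a convex
body $B\ne\{0\}$ containing $0$. It may be lower-dimensional. With $B^*:=-B$,
the $B$-distance from a point $y$ to a closed set $A$ is
$$
d_B(y,A):=\inf\{t\ge0:y\in A+tB^*\}.
$$
For a stationary random closed set $Z$ put
$$
F_B(t):=P(d_B(0,Z)\le t),\qquad H(t):=-\log(1-F_B(t)),\quad t\ge0.
$$
In our models $H$ is finite and locally Lipschitz. Its derivative $r_B$ is the
{\em empty space hazard}. Objects belonging to a second random set $\tilde Z$
carry a tilde. We write
\begin{align}\label{order}
Z\prec_B\tilde Z
\end{align}
if $H-\tilde H$ is non-decreasing on $[0,\infty)$, that is, if
$r_B\ge\tilde r_B$ almost everywhere.

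Suppose that $0<d_B(y,A)<\infty$ and that this distance is attained at a single
point $x\in A$. Then $u_B(A,y):=(y-x)/d_B(y,A)$ is the {\em contact direction}.
For a Borel set $C$, the {\em directed hazard} $r_B(t,C)$ is the density of
$t\mapsto P(0<d_B(0,Z)\le t,\,u_B(Z,0)\in C)$ divided by $1-F_B(t)$. As in
\cite{LS}, we write $Z<_{h-B}\tilde Z$ if $r_B(t,C)\ge\tilde r_B(t,C)$ for all
$t$ and $C$. Taking $C=\R^d$ shows that this implies \eqref{order}.

\subsection{Hazard rates of cluster models via volumes}

A Poisson cluster process $N$ is built from a stationary Poisson process of
parents, with intensity $\kappa\in(0,\infty)$. Each parent is replaced by an
independent copy of a {\em typical cluster} $L=\{x_1,\dots,x_\eta\}$, translated
to the position of the parent. We assume that $0<E[\eta]<\infty$, so $N$ has
intensity $\lambda=\kappa E[\eta]$. The germ-grain model $Z$ arises by attaching
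to the points of $N$ independent copies of a random convex body $X_0$,
independently of $N$. We assume that $E[V_d(X_0+B(t))]<\infty$ for all $t$. Then
$$
v(t):=E[V_d(X_0+tB^*)],\quad t\ge0,
$$
is a polynomial. Let $X_1,X_2,\dots$ be independent copies of $X_0$,
independent of $L$, and put $K_j:=x_j+X_j$ and $\Xi:=K_1\cup\dots\cup K_\eta$.
Since $Z$ is a Boolean model with typical grain $\Xi$, the formula for the
capacity functional of such a model (see \cite{SW}) gives
\begin{align}\label{H}
H(t)=\kappa E[V_d(\Xi+tB^*)].
\end{align}
A point of $(\Xi+tB^*)\setminus(\Xi+sB^*)$ lies in one of the sets
$(K_j+tB^*)\setminus(K_j+sB^*)$. Hence
\begin{align}\label{upper}
0\le H(t)-H(s)\le\lambda(v(t)-v(s)),\quad 0\le s\le t.
\end{align}

Whenever directed hazards occur we impose the regularity assumptions of
\cite{LS}:
\begin{itemize}
\item[(R)] $X_0$ and $B^*$ are a.s.\ in general relative position, and the
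measure $E\sum_{j\ne k}\I\{x_j-x_k\in\cdot\}$ is absolutely continuous.
\end{itemize}
The first requirement is automatic if $B$ or $X_0$ is strictly convex. Under
(R), \cite[Proposition 4.1]{LS} expresses $r_B(t,C)$ through support measures.
That expression is right-continuous in $t$, so inequalities between hazards that
hold almost everywhere hold everywhere. Integrated with the local Steiner
formula of \cite[Section 2.2]{LS}, it reads
\begin{align}\label{dir}
\int_s^t r_B(\tau,C)\,d\tau=\kappa E\Bigl[\sum_{j=1}^\eta V_d(W_j)\Bigr],
\quad 0\le s<t,
\end{align}
where $W_j$ is the set of all $y$ such that
$$
s<d_B(y,K_j)\le t,\quad u_B(K_j,y)\in C,\quad
d_B(y,K_k)>d_B(y,K_j)\ \text{ for all }k\ne j.
$$
Our comparisons of ordinary hazards do not need (R).

\subsection{A volume inequality}

The next lemma is where convexity of the grains enters the main theorem.
Fradelizi, Madiman and Zvavitch \cite[Section 3.3]{FMZ} proved it when $D$ is a
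zonoid and $A$ is the sum of $K$ and a compact set. Their argument pushes
forward the last point of a set on each line in a fixed direction. We need an
arbitrary $D$, and use the same device with one direction for each facet of a
polytope.

\begin{lemma}\label{vol}
Let $K$ and $D$ be convex bodies with $0\in D$, and let $A$ be compact. Then
$$
V_d\bigl((A+D)\setminus(K+D)\bigr)\ge V_d(A\setminus K).
$$
\end{lemma}
{\em Proof.} Neither side changes if $A$ is replaced by $A\cup K$. So we assume
that $K\subset A$, and have to show that
\begin{align}\label{incr}
V_d(A+D)-V_d(A)\ge V_d(K+D)-V_d(K).
\end{align}
By adding $B(\delta)$ to $A$ and $K$ and letting $\delta\downarrow0$, we may
also assume that $K$ has interior points. Let $S(K)$ be the right derivative of
$\varepsilon\mapsto V_d(K+\varepsilon D)$ at $0$. It is a multiple of a mixed
volume, hence continuous in $K$. If $K$ is a polytope with facets $F_j$ and
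outer unit normals $n_j$, then $S(K)=\sum_j\mathcal H^{d-1}(F_j)h_D(n_j)$; see
\cite[Section 5.1]{Sch}. We claim that
\begin{align}\label{step}
V_d(A+\varepsilon D)-V_d(A)\ge\varepsilon S(K),\quad\varepsilon>0.
\end{align}

Approximating $K$ from inside, we may take it to be a polytope. For each $j$
with $h_D(n_j)>0$ choose $u_j\in D$ with $\langle u_j,n_j\rangle=h_D(n_j)$, and
let $P_j$ be the union of the rays $x+[0,\infty)u_j$ with $x$ in the relative
interior of $F_j$. These prisms are disjoint. Indeed, let
$x+\tau u_j=x'+\tau'u_k$ be a common point of $P_j$ and $P_k$, where $j\ne k$.
Since $x'\in K\setminus F_j$,
$$
\tau h_D(n_j)=\langle x'-x,n_j\rangle+\tau'\langle u_k,n_j\rangle
<\tau'h_D(n_j).
$$
Thus $\tau<\tau'$, and by symmetry $\tau'<\tau$, which is impossible.

Each ray of $P_j$ starts in $A$ and has a last point $y$ in $A$. The segment
$y+(0,\varepsilon]u_j$ lies in $(A+\varepsilon D)\setminus A$. By Fubini's
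theorem, the part of $(A+\varepsilon D)\setminus A$ inside $P_j$ has volume at
least $\varepsilon\mathcal H^{d-1}(F_j)h_D(n_j)$. Summing over $j$ proves
\eqref{step}.

Now apply \eqref{step} with $\varepsilon=1/m$ to the pairs
$K+\frac kmD\subset A+\frac kmD$, $k=0,\dots,m-1$, and add. This gives
$$
V_d(A+D)-V_d(A)\ge\frac1m\sum_{k=0}^{m-1}S\Bigl(K+\frac kmD\Bigr).
$$
As $m\to\infty$ the right side tends to
$\int_0^1S(K+\tau D)\,d\tau=V_d(K+D)-V_d(K)$.
\hfill\qed

\section{Results for Neyman-Scott germ-grain models}

In this section the cluster points $x_1,x_2,\dots$ are independent, have a
common distribution $Q$, and are independent of $\eta$. The bodies
$K_1,K_2,\dots$ are then independent and identically distributed. The second
part of (R) holds if $Q$ is absolutely continuous. With $g(z):=E[z^\eta]$ we
define
\begin{align}\label{psi}
\psi(z):=\kappa\bigl(1-g(z)+zg'(z)\bigr)
=\kappa E[1+(\eta-1)z^\eta],\quad z\in[0,1],
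\end{align}
where $0^0:=1$. This function is continuous and non-decreasing, with
$\psi(0)=\kappa P(\eta\ge1)$ and $\psi(1)=\lambda$. Our first result separates
the influence of the cluster size from that of the geometry.

\begin{proposition}\label{rep}
There are measures $M_t$, $t\ge0$, on $[0,1]$, depending only on $B$, $Q$ and
the distribution of $X_0$, such that $M_t([0,1])=v(t)$,
\begin{align}\label{HM}
H(t)=\int\psi(a)\,M_t(da),
\end{align}
and $M_s\le M_t$ whenever $s\le t$.
\end{proposition}
{\em Proof.} Put $q_t(y):=P(y\notin K_1+tB^*)$. By \eqref{H} and Fubini's
theorem,
\begin{align}\label{Hq}
H(t)=\int_{\R^d}\kappa\bigl(1-g(q_t(y))\bigr)\,dy.
\end{align}
For $a\in[0,1)$ consider the set
$$
A_t(a):=\{y:q_t(y)\le a\},
$$
a Vorob'ev quantile of $K_1+tB^*$ (see \cite{Mo}). Since $K_1+tB^*$ is a random
compact set, $1-q_t$ is upper semicontinuous and vanishes at infinity. So
$A_t(a)$ is compact. Let
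$$
G_t(a):=\int_{A_t(a)}q_t(y)\,dy
=E\bigl[V_d\bigl(A_t(a)\setminus(K_1+tB^*)\bigr)\bigr],
$$
and define
$$
M_t(da):=V_d(A_t(0))\,\delta_0(da)+\I\{0<a<1\}\,a^{-2}G_t(a)\,da.
$$
The derivative of $\kappa(1-g(z))/z$ is $-\psi(z)/z^2$. Therefore
$$
\kappa(1-g(z))=z\int_z^1\psi(a)a^{-2}\,da,\quad 0<z\le1,
$$
while $\kappa(1-g(0))=\psi(0)$. Inserting this into \eqref{Hq} and changing the
order of integration gives \eqref{HM}. The case $\kappa=1$, $\eta\equiv1$, in
which $\psi\equiv1$, shows that $M_t$ has total mass $v(t)$.

It remains to prove monotonicity. Let $s\le t$ and $D:=(t-s)B^*$. If
$y\in K_1+sB^*$ and $b\in D$, then $y+b\in K_1+tB^*$. Hence
$q_t(y+b)\le q_s(y)$, and so
$$
A_s(a)+D\subset A_t(a).
$$
In particular $V_d(A_s(0))\le V_d(A_t(0))$. Lemma \ref{vol}, applied to each
realization of the convex body $K_1+sB^*$, yields
\begin{align*}
G_t(a)&\ge E\bigl[V_d\bigl((A_s(a)+D)\setminus(K_1+sB^*+D)\bigr)\bigr]\\
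&\ge E\bigl[V_d\bigl(A_s(a)\setminus(K_1+sB^*)\bigr)\bigr]=G_s(a).
\end{align*}
Thus $M_s\le M_t$.
\hfill\qed

\vspace{0.3cm}
We now fix two pairs $(\kappa,\eta)$ and $(\tilde\kappa,\tilde\eta)$, and compare
the corresponding models $Z$ and $\tilde Z$ with a common $Q$ and a common
typical grain $X_0$. Consider the conditions
\begin{align}
\psi(z)&\ge\tilde\psi(z),\quad z\in[0,1],\label{weak}\\
\kappa g'(z)&\ge\tilde\kappa\tilde g'(z),\quad z\in[0,1].\label{strong}
\end{align}
If $\lambda=\tilde\lambda$, then \eqref{strong} is the relation
$\eta<_{l-g}\tilde\eta$. Since
$\psi(z)=\int_z^1\kappa g'(a)\,da+z\kappa g'(z)$, condition \eqref{strong}
implies \eqref{weak}. The sufficiency in part (ii) below is
\cite[Proposition 4.9]{LS} when $\lambda=\tilde\lambda$, and its proof is
essentially the one given there. The new assertions are part (i) and the
necessity in part (ii).

\begin{theorem}\label{main}
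{\rm (i)} Fix any $d\ge1$ and any gauge body $B$. Then $Z\prec_B\tilde Z$ holds
for all $Q$ and all $X_0$ if and only if \eqref{weak} holds. For \eqref{weak} to
follow, it is enough that $Z\prec_B\tilde Z$ holds for the uniform distribution
$Q$ on $[0,1]^d$ and all deterministic grains.

{\rm (ii)} If \eqref{strong} holds, then $Z<_{h-B}\tilde Z$ whenever both models
satisfy {\rm (R)}. Conversely, let $d\ge2$ and $B=B(1)$. If $Z<_{h-B}\tilde Z$
holds for all absolutely continuous $Q$ and all $X_0$, then \eqref{strong} holds.
\end{theorem}
{\em Proof.} (i) Assume \eqref{weak}. By Proposition \ref{rep}, for $s\le t$,
$$
(H-\tilde H)(t)-(H-\tilde H)(s)=\int(\psi-\tilde\psi)\,d(M_t-M_s)\ge0.
$$

For the converse, number the coordinates so that the projection $I$ of $B^*$
onto the last axis has length $\omega>0$. Let $Q$ be uniform on $[0,1]^d$ and let
$X_0=[0,m]^{d-1}\times\{0\}$, where $m$ is large. We consider
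$0\le t\le1/\omega$, and choose $c$ such that $\omega^{-1}B^*\subset[-c,c]^d$.
Outside $[-c,m+1+c]^{d-1}\times[-c,1+c]$ we have $q_t=1$. If $y=(y',y_d)$ with
$y'\in[1+c,m-c]^{d-1}$, then $y\in K_1+tB^*$ if and only if $y_d\in\xi+tI$,
where $\xi$ is the last coordinate of $x_1$. The remaining points $y$ contribute
$O(m^{d-2})$ to \eqref{Hq}, and nothing if $d=1$.

As a function of $y_d$, the probability $P(y_d\in\xi+tI)$ rises with slope $1$
from $0$ to $\omega t$, stays constant on an interval of length $1-\omega t$,
and returns to $0$ with slope $-1$. With $z:=1-\omega t$ we obtain
\begin{align}\label{slab}
\lim_{m\to\infty}m^{1-d}H(t)
=2\kappa\int_z^1(1-g(a))\,da+\kappa z(1-g(z))=\int_z^1\psi(a)\,da,
\end{align}
where the last step is an integration by parts. The same holds for $\tilde H$.
If $H-\tilde H$ is non-decreasing for every $m$, then
$\int_z^1(\psi-\tilde\psi)\,da$ is non-increasing in $z\in[0,1]$. By continuity
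this gives \eqref{weak}.

(ii) In \eqref{dir}, condition on $\eta$ and $K_j$. Each other grain has
distance greater than $\tau$ from $y$ with probability $q_\tau(y)$,
independently of the rest. Hence
\begin{multline}\label{dirNS}
\int_s^tr_B(\tau,C)\,d\tau\\
=E\int\I\{s<d_B(y,K_1)\le t,\ u_B(K_1,y)\in C\}\,
\kappa g'\bigl(q_{d_B(y,K_1)}(y)\bigr)\,dy.
\end{multline}
This shows that \eqref{strong} is sufficient.

For the converse fix $z\in(0,1)$ and let $m\ge d+1$. Let $Q$ be uniform on
$B(m)$. Let $X_0$ equal $[0,1]^d$ with probability $z$, and $B(3m)$ otherwise.
In \eqref{dirNS} take $s=0$, $t=1$ and $C=\{e_d\}$, where $e_d$ is the last unit
vector. If $K_1$ is a ball, the indicator is supported by a segment, which has
volume zero because $d\ge2$. If $K_1$ is a cube, it is the indicator of
$x_1+[0,1]^{d-1}\times(1,2]$. This set has volume one and lies in $B(2m)$.

Every $y\in B(2m)$ is covered by $x+B(3m)$ for every $x\in B(m)$. For such $y$
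and $\tau\le1$ it follows that
$$
z\Bigl(1-\frac{3^d}{V_d(B(m))}\Bigr)\le q_\tau(y)\le z.
$$
Thus \eqref{dirNS} tends to $z\kappa g'(z)$ as $m\to\infty$, and its counterpart
for $\tilde Z$ tends to $z\tilde\kappa\tilde g'(z)$. This proves \eqref{strong}
on $(0,1)$, and by continuity on $[0,1]$.
\hfill\qed

\begin{remark}\rm
Take $d=1$, $B=[-1/2,1/2]$, $X_0=\{0\}$ and $Q$ uniform on $[0,1]$. Then
\eqref{slab} holds without passing to the limit, and $r_B(t)=\psi(1-t)$ for
$0<t<1$. So if the hazards are ordered for this one pair of point processes on
the line, they are ordered in every dimension, for all convex grains, gauge
bodies and cluster point distributions.
\end{remark}

\begin{remark}\rm
For a deterministic grain, $H(t)$ depends continuously on the grain. If
\eqref{weak} fails, the flat cube in the proof can therefore be replaced by a
nearby strictly convex body. So (i) remains true within the class of models
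satisfying (R).
\end{remark}

Suppose that $\lambda=\tilde\lambda$. Then $\psi(1)=\tilde\psi(1)$, and
$\psi'(z)=\kappa zg''(z)$ shows that \eqref{weak} implies
$\kappa E[\eta(\eta-1)]\le\tilde\kappa E[\tilde\eta(\tilde\eta-1)]$. For equal
mean cluster sizes, \eqref{weak} thus orders the variances. The next result
covers the case where the same number of germs is distributed more or less evenly
over the same number of non-empty clusters.

\begin{corollary}\label{shift}
Assume that $\kappa=\tilde\kappa$, $\eta\ge1$, $\tilde\eta\ge1$ and
$E[\eta]=E[\tilde\eta]>1$. Then $Z\prec_B\tilde Z$ holds for all $Q$ and $X_0$
if and only if $\eta-1<_{l-g}\tilde\eta-1$. In contrast, $\eta<_{l-g}\tilde\eta$
holds only if $\eta$ and $\tilde\eta$ have the same distribution.
\end{corollary}
{\em Proof.} Let $g_1$ be the generating function of $\eta-1$. By \eqref{psi},
$\psi(z)=\kappa(1+z^2g_1'(z))$, so the first assertion follows from Theorem
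\ref{main}. For the second, both $g'$ and $\tilde g'$ have integral one over
$[0,1]$. Hence $g'\ge\tilde g'$ forces $g=\tilde g$.
\hfill\qed

\begin{example}\rm
Let $\kappa=\tilde\kappa$ and $\eta\equiv2$, and let $\tilde\eta\ge1$ be any
non-constant cluster size with mean $2$. Then
$E[(\tilde\eta-1)z^{\tilde\eta}]\le z^2$, so $Z\prec_B\tilde Z$. Pairs always
give the largest hazard among non-empty clusters of mean size two. By Corollary
\ref{shift}, no instance of this comparison follows from \eqref{strong}.
\end{example}

\begin{example}\rm
Let $\kappa=\tilde\kappa$ and $\eta\equiv k\ge2$, and let $\tilde\eta$ be Poisson
with mean $k$. Condition \eqref{strong} fails at $z=0$. Condition \eqref{weak}
reads
$$
(k-1)z^k\ge(kz-1)e^{-k(1-z)},\quad z\in[0,1],
$$
and it holds if and only if $k\le4$. To see this, note that only $z>1/k$
matters, and let $f(z)$ be the logarithm of the ratio of the left side to the
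right side. Then $f(1)=0$ and
$$
f'(z)=\frac{k\,(kz(1-z)-1)}{z(kz-1)}.
$$
For $k\le4$ we get $f'\le0$, so $f\ge0$. On the other hand,
$e^{f(2/k)}=(k-1)(2e/k)^ke^{-2}$. This is less than $0.83$ for $k=5$, and less
than $2/e$ for $k\ge6$.

For every $k$, Jensen's inequality and \eqref{Hq} give $F_B\ge\tilde F_B$. So
the convex order of the cluster sizes is enough to order the empty space
functions, but not their hazard rates.
\end{example}

\section{Results for general Poisson cluster germ-grain models}

From now on the typical cluster is arbitrary. We begin with a lower bound that
complements \eqref{upper}. The limit below was found for point grains in
\cite[Proposition 3.6]{LS}. For general grains its positivity is discussed, under
additional hypotheses, in \cite[Remark 4.3]{LS}.

\begin{proposition}\label{bounds}
For almost all $t>0$,
$$
\kappa P(\eta\ge1)\,v'(t)\le r_B(t)\le\lambda v'(t).
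$$
Under {\rm (R)},
$$
\lim_{t\to\infty}t^{1-d}r_B(t)=d\,\kappa P(\eta\ge1)V_d(B).
$$
In particular, the limit is positive if and only if $B$ has interior points.
\end{proposition}
{\em Proof.} The upper bound is \eqref{upper}. On $\{\eta\ge1\}$ apply
\eqref{incr} with $A=\Xi+sB^*$, $K=K_1+sB^*$ and $D=(t-s)B^*$. Taking
expectations gives $H(t)-H(s)\ge\kappa P(\eta\ge1)(v(t)-v(s))$.

Under (R) the function $t^{1-d}r_B(t)$ is non-increasing, as noted in \cite{LS}
before Proposition 4.2. So it has a limit $c$, and $t^{-d}H(t)\to c/d$. Now
$t^{-d}V_d(\Xi+tB^*)=V_d(t^{-1}\Xi+B^*)$ tends to $\I\{\eta\ge1\}V_d(B)$. For
$t\ge1$ it is bounded by $\sum_{j\le\eta}V_d(X_j+B^*)$, since $t^{-1}K_j$ lies in
a translate of $X_j$. Dominated convergence in \eqref{H} identifies $c$.
\hfill\qed

\vspace{0.3cm}
We next compare clusters with different spread. Let $\tilde N$ have parent
intensity $\tilde\kappa$ and typical cluster $\tilde L$. Let $\theta$ be a random
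variable with values in $[1,\infty]$, which may depend on $\tilde L$ but not on
the grains. Replace $\tilde L$ by $\theta\tilde L$ if $\theta<\infty$, and by the
empty cluster otherwise. Then add an independent Poisson process of one-point
clusters with intensity $\tilde\kappa E[\tilde\eta\I\{\theta=\infty\}]$. The
result is a Poisson cluster process $N$ with the same intensity as $\tilde N$.
We say that $N$ is {\em more spread out} than $\tilde N$.

Formulas \eqref{H} and \eqref{dir} are additive under independent
superposition. So they hold for $Z$ with $\tilde\kappa$ and the cluster
$\theta\tilde L$, under the following convention for $\theta=\infty$. In
\eqref{H} the volumes of the dilated grains are added, and in \eqref{dir} the
last condition defining $W_j$ is dropped.

Finite values of $\theta$ give the scaling of \cite[Proposition 3.13]{LS}. The
values $1$ and $\infty$ give the comparison of Gauss-Poisson processes in
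\cite[Proposition 3.12]{LS}: breaking up each pair with a suitable probability
lowers the proportion of pairs by any desired amount and preserves the
intensity. Both results are therefore cases of the next proposition, whose proof
uses the convexity argument of the first.

\begin{proposition}\label{det}
Let $N$ be more spread out than $\tilde N$, and assume {\rm (R)} for both models.
If the common grain is a deterministic convex body $K$, then $Z<_{h-B}\tilde Z$.
\end{proposition}
{\em Proof.} Let $\tilde L=\{x_1,\dots,x_n\}$. For the cluster $\theta\tilde L$
with $\theta<\infty$, the set $W_j-\theta x_j$ consists of all $y$ such that
$\tau:=d_B(y,K)\in(s,t]$, $u_B(K,y)\in C$ and
$$
y+\theta(x_j-x_k)\notin K+\tau B^*,\quad k\ne j.
$$
The convex set $K+\tau B^*$ contains $y$. So if the displayed condition holds for
$\theta=1$, it holds for all $\theta\ge1$. For $\theta=\infty$ it is absent. Now
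apply \eqref{dir}.
\hfill\qed

\vspace{0.3cm}
For bounded grains, the hypothesis that the grain is deterministic cannot be
weakened. In particular, the extension conjectured in \cite[Section 6]{LS} fails
for the ordering $<_{h-B}$ even for balls with two possible radii.

\begin{proposition}\label{rigid}
Let $d\ge2$ and $B=B(1)$. Assume that $X_0\subset B(a)$ a.s.\ for some $a>0$,
and that $X_0$ is not a.s.\ constant. Then there are $w\in(0,1)$ and a random
vector $Y$, uniform on a ball, such that $Z<_{h-B}\tilde Z$ fails for
$\kappa=\tilde\kappa$, $L=\{0,Y\}$ and $\tilde L=\{0,wY\}$.
\end{proposition}
{\em Proof.} Suppose that the ordering holds for all such $Y$ and $w$. Put
$\ell:=4a+4$, $b:=\ell+2a+1$ and $s:=b^2/2$, and let $t>s$. For a non-empty
compact set $A$ and a continuous function $\chi\ge0$ on the unit sphere define
$$
\sigma(A,\chi):=\int\I\{s<d_B(y,A)\le t\}\chi(u_B(A,y))\,dy.
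$$
Recall that almost every point has a unique nearest point in $A$. For our
two-point clusters, a fixed $y$ has the same positive distance from both grains
with probability zero. So \eqref{dir} gives
$\int_s^t\int\chi(u)\,r_B(\tau,du)\,d\tau=\kappa E[\sigma(\Xi,\chi)]$.

Let $e$ be a unit vector, and let $\chi$ vanish outside the cap
$\{u:\langle u,e\rangle>1/2\}$. Take $Y$ uniform on $\ell e+B(1)$. If
$y_1\in X_1$, $y_2\in X_2+Y$ and $u$ is in the cap, then
$\langle y_2-y_1,u\rangle\ge1$ and $\|y_2-y_1\|\le b$. For $\tau>s$ it follows
that
$$
\|y_1+\tau u-y_2\|^2\le\tau^2-2\tau+b^2<\tau^2,\qquad
\|y_2+\tau u-y_1\|\ge\tau+1.
$$
For directions in the cap, $W_1$ is therefore empty, and the last condition
defining $W_2$ is automatic. Hence $E[\sigma(\Xi,\chi)]=E[\sigma(X_0,\chi)]$, and
the assumed ordering gives
$$
E[\sigma(X_0,\chi)]\ge E\bigl[\sigma\bigl(X_1\cup(X_2+wY),\chi\bigr)\bigr],
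\quad 0<w<1.
$$

Let $w\downarrow0$ along a sequence. The sets on the right converge in the
Hausdorff metric to $A:=X_1\cup X_2$. Almost every $y$ has a unique nearest point
in $A$ and satisfies $d_B(y,A)\notin\{s,t\}$, and at such $y$ the integrand
converges. By Fatou's lemma, $E[\sigma(X_0,\chi)]\ge E[\sigma(A,\chi)]$. Summing
over a continuous partition of unity subordinate to finitely many caps, we obtain
this inequality for $\chi\equiv1$. It then says that $\Delta(t)\le\Delta(s)$ for
all $t>s$, where
$$
\Delta(t):=E\bigl[V_d\bigl((X_2+B(t))\setminus(X_1+B(t))\bigr)\bigr]<\infty.
$$

The event $X_2\not\subset X_1$ has positive probability. Otherwise $X_1=X_2$
a.s.\ by symmetry, and $X_0$ would be constant. On this event there are
$x\in X_2$, $\delta>0$ and a non-empty open set $O$ of unit vectors such that
$\langle x,u\rangle\ge h_{X_1}(u)+\delta$ for $u\in O$. For $t>\delta$, the points
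$x+\tau u$ with $u\in O$ and $t-\delta<\tau\le t$ lie in
$(X_2+B(t))\setminus(X_1+B(t))$. They fill a volume of at least
$\delta(t-\delta)^{d-1}\mathcal H^{d-1}(O)$. Since $d\ge2$, Fatou's lemma gives
$\Delta(t)\to\infty$, a contradiction.
\hfill\qed

\vspace{0.3cm}
For the ordinary hazard, random grain sizes can be allowed. This rests on the
following lemma. Monotonicity in $w$ of the volume $U(w,t)$ itself is known for
equal $\rho_j$ (Rehder \cite{Re}) and for Euclidean balls (Csik\'os \cite{Cs}).
We need monotonicity of its increments in $t$. For three-dimensional balls,
derivatives of the surface area were computed by Bryant et al.\ \cite{BEKL}. Our
proof averages the velocities of the centres and writes the divergence of the
resulting field as a covariance. Aishwarya and Li \cite{AL} used this idea for
Gaussian mixtures.

\begin{lemma}\label{scale}
Let $K$ and $D$ be convex bodies with $0\in D$. Let $x_1,\dots,x_n\in\R^d$ and
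$\rho_1,\dots,\rho_n\ge0$, and put
$$
U(w,t):=V_d\Bigl(\bigcup_{j=1}^n\bigl(wx_j+K+(\rho_j+t)D\bigr)\Bigr).
$$
If $0\le s<t$, then $U(w,t)-U(w,s)$ is non-decreasing in $w>0$.
\end{lemma}
{\em Proof.} By adding $B(\delta)$ to $D$ and letting $\delta\downarrow0$, we may
assume that $0$ is an interior point of $D$. Then
$\varphi(y):=\min\{\tau\ge0:y\in K+\tau D\}$ is convex and Lipschitz, and it grows
at least linearly in $\|y\|$. With
$$
f_w(y):=\min_j\bigl(\varphi(y-wx_j)-\rho_j\bigr)
$$
we have $U(w,t)-U(w,s)=\int\I\{s<f_w(y)\le t\}\,dy$. By dominated convergence it
suffices to show that $\int\chi(f_w(y))\,dy$ is non-decreasing in $w$, for every
continuous $\chi\ge0$ on $\R$ with compact support.

Let $\beta\ge1$. By mollification choose a smooth, convex, Lipschitz function
$\varphi_\beta$ with $|\varphi_\beta-\varphi|\le1/\beta$. Define
$$
f(y,w):=-\frac1\beta\log\sum_{j=1}^n
\exp\bigl[-\beta(\varphi_\beta(y-wx_j)-\rho_j)\bigr].
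$$
Then $|f-f_w|\le(1+\log n)/\beta$. Let $\pi_j(y,w)$ be the $j$th summand divided
by the sum, and put
$$
a_j:=(\nabla\varphi_\beta)(y-wx_j),\qquad \bar x:=\sum_j\pi_jx_j.
$$
Differentiation, with $\nabla$ and $\dv$ acting on $y$, gives
$$
\nabla f=\sum_j\pi_ja_j,\quad
\partial_wf=-\sum_j\pi_j\langle x_j,a_j\rangle,\quad
\nabla\pi_j=-\beta\pi_j(a_j-\nabla f).
$$
Consequently
\begin{align}\label{div}
\dv\bar x=\beta\bigl(\partial_wf+\langle\bar x,\nabla f\rangle\bigr)
=-\frac\beta2\sum_{j,k}\pi_j\pi_k\langle x_j-x_k,a_j-a_k\rangle\ge0.
\end{align}
The inequality holds because the gradient of a convex function is monotone, so
that $-w\langle x_j-x_k,a_j-a_k\rangle\ge0$.

Now let $\Theta(\tau):=\int_0^\infty\beta e^{-\beta\sigma}\chi(\tau-\sigma)\,d\sigma$.
This function is continuously differentiable and satisfies
$\Theta+\Theta'/\beta=\chi$. Moreover $0\le\Theta(\tau)\le ce^{-\tau}$, with $c$
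independent of $\beta$. Thus $\Theta(f)$ and $\Theta'(f)$ decay exponentially in
$y$, locally uniformly in $w$. For fixed $\beta$, the functions $\bar x$,
$\dv\bar x$, $\nabla f$ and $\partial_wf$ are bounded. We may therefore
differentiate under the integral sign and integrate by parts. By \eqref{div},
\begin{align*}
\frac{d}{dw}\int\Theta(f)\,dy
&=\int\Theta'(f)\bigl(\beta^{-1}\dv\bar x-\langle\bar x,\nabla f\rangle\bigr)\,dy\\
&=\int\bigl(\beta^{-1}\Theta'(f)+\Theta(f)\bigr)\dv\bar x\,dy
=\int\chi(f)\dv\bar x\,dy\ge0.
\end{align*}
As $\beta\to\infty$, we have $\Theta\to\chi$ and $f\to f_w$ uniformly, while
$\Theta(f)\le c\,e\,n\exp[-f_w]$. Hence $\int\Theta(f)\,dy\to\int\chi(f_w)\,dy$,
and the limit is non-decreasing in $w$.
\hfill\qed

\begin{theorem}\label{spread}
Let $N$ be more spread out than $\tilde N$. Assume that the common typical grain
is $X_0=K+RB^*$, where $K$ is a fixed convex body and $R\ge0$ is a random
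variable with $E[R^d]<\infty$. Then $Z\prec_B\tilde Z$.
\end{theorem}
{\em Proof.} Condition on $\tilde L$, on $\theta$ and on the radii of the grains,
and use Lemma \ref{scale} with $D=B^*$. If $\theta<\infty$, then
$$
U(\theta,t)-U(\theta,s)\ge U(1,t)-U(1,s).
$$
If $\theta=\infty$, the left side is replaced by the sum of the volume increments
of the single grains, and the inequality holds as in \eqref{upper}. Taking
expectations and using \eqref{H}, we get $H(t)-H(s)\ge\tilde H(t)-\tilde H(s)$.
\hfill\qed

\vspace{0.3cm}
With $K=\{0\}$ and $B=B(1)$, this covers the spherical contact distribution of
clusters of balls with random radii. Cluster size and spread can also be varied
together.

\begin{corollary}
Let $Z$ and $\tilde Z$ be Neyman-Scott germ-grain models with a common typical
grain as in Theorem \ref{spread}. Assume that \eqref{weak} holds and that
$\tilde Q$ is the image of $Q$ under $x\mapsto wx$, for some $w\in(0,1]$. Then
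$Z\prec_B\tilde Z$.
\end{corollary}
{\em Proof.} Let $Z'$ be the model with parameters $\tilde\kappa$, $\tilde\eta$
and $Q$. Theorem \ref{main} gives $Z\prec_BZ'$, and Theorem \ref{spread} gives
$Z'\prec_B\tilde Z$.
\hfill\qed

\section{Concluding remarks}

Theorem \ref{main} settles the comparison of cluster sizes when the conclusion
is required for all convex grains. For $d\ge2$ its necessity part uses flat
grains. For point patterns and spherical distances in these dimensions,
\eqref{weak} is sufficient, but we have not determined the exact condition. It
would also be interesting to allow parents that do not form a Poisson process, in
which case the linear formula \eqref{HM} is no longer available.

We do not have a description of all grain distributions for which Theorem
\ref{spread} holds. The following example shows that some restriction is needed.

\begin{example}\rm
Let $B=B(1)$ and let $e$ be a unit vector. Let $X_0$ equal $\{e\}$ or $\{-e\}$,
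each with probability $1/2$. Take $\kappa=\tilde\kappa$, $L=\{0,Y\}$ and
$\tilde L=\{0,Y/2\}$, where $Y$ is uniform on $2e+B(1/10)$. The two grains of
$\tilde L$ are always at least $19/20$ apart. With probability $1/4$, the two
grains of $L$ are at most $1/10$ apart. By \eqref{H}, $H(0)=\tilde H(0)=0$ and
$H(1/4)<\tilde H(1/4)$. So $Z\prec_B\tilde Z$ fails, although $N$ is more spread
out than $\tilde N$.
\end{example}

\end{document}
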